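\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title{Exceptional subspaces and quasi-exact solvability in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of exceptional polynomial subspaces from one
variable to any number $d$ of variables. Let $\cP_n$ be the space of
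polynomials of degree at most $n$. We find the least codimension of a
subspace of $\cP_n$ preserved by a non-Lie algebraic operator of any
given order. For second order operators and $n\geq 3d$ it equals
$\binom{n+d-2}{d-1}$. The exceptional subspaces that attain it form
one projective orbit, and we give a basis of the operators that
preserve them. In higher codimension, up to a sharp threshold, every
second order operator that occurs is gauge equivalent to a Lie
algebraic operator plus an inverse square potential that satisfies
explicit reflection conditions. Conversely, all such operators have
invariant subspaces of controlled codimension. As an example, we give
a many-body sextic Hamiltonian whose square integrable algebraic
eigenfunctions come from an exceptional subspace.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cP_n$ be the space of complex polynomials of degree at most $n$
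in $d$ variables. For a subspace $\cM\subset\cP_n$ we write
$\cD_r(\cM)$ for the space of linear differential operators $T$ of
order at most $r$, with coefficients analytic on some domain, such that
\[ T\cM\subset\cM. \]
Part of the spectrum of such an operator can be found by linear
algebra, which is the mechanism of quasi-exact solvability.

The classical examples preserve all of $\cP_n$. They are polynomials
in the generators of $\mathfrak{sl}_{d+1}$, and are called Lie
algebraic \cite{Tu,FK}. For $d=1$, G\'omez-Ullate, Kamran and Milson
\cite{GKM07} introduced exceptional subspaces, which are preserved by
operators outside this class. They treated codimension one, the
$\mathrm X_1$ case. They stated that there is one such subspace up to
projective equivalence, gave a basis of seven operators that preserve
it, and characterized the potentials by a linear and a quadratic
constraint. The uniqueness was proved, for $n\geq5$, in \cite{GKM10}.
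Still in one variable, monomial subspaces are studied in
\cite{PT,LMPZ}, and operators with polynomial eigenfunctions of all
but finitely many degrees are classified in \cite{GGM}.

Several variables are left as an open direction in \cite{GKM07},
together with the existence of many-body models with exceptional
invariant spaces. Operators that preserve certain prescribed
multivariate spaces are described in \cite{GKMs,Ta}, and Tanaka
\cite{Ta} reports a search for a multivariate analogue of the
$\mathrm X_1$ space (his type B). We know of no earlier classification
for $d\geq2$ in which the subspace is not prescribed. This paper gives
one. For $j\ge0$ put $\nu_j=\binom{j+d-1}{d-1}$, put $\nu_j=0$ for
$j<0$, and set
\begin{equation}\label{eq:beta}
 \beta_{n,r}=\sum_{t\geq0}\nu_{n-r-(r+1)t},\qquad
 \beta_n=\beta_{n,2}=\nu_{n-2}+\nu_{n-5}+\cdots .
\end{equation}
Thus $\nu_j$ counts the monomials of degree at most $j$ in $d-1$
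variables, and $\dim\cP_n=\nu_n+\dots+\nu_0$. Our results are as
follows.
\begin{enumerate}
\item For operators of order $r$, with $n\ge r\ge2$, the least
codimension of an exceptional subspace is exactly
$\min(\nu_{n-r+1},\beta_{n,r})$ (Theorem \ref{thm:gap}).
\item A second order operator that preserves a subspace of codimension
less than $\beta_n$ is gauge equivalent to a Lie algebraic operator
plus a potential with double poles along ``mirrors''. The threshold is
sharp, and there is a converse (Theorem \ref{thm:main} and Corollary
\ref{cor:level}).
\item If $\nu_{n-1}<\beta_n$, for instance if $n\geq3d$, the second
order exceptional subspaces of least codimension form one
$\mathrm{SL}_{d+1}$ orbit, and we give a basis of the operators that
preserve them (Theorem \ref{thm:X1} and Proposition \ref{prop:basis}).
\item A system of $N$ Calogero particles and one particle of a
different mass, in a sextic field, is quasi-exactly solvable on an
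exceptional subspace (Theorem \ref{thm:example}).
\end{enumerate}

Some local ingredients come from earlier work. The vanishing of odd
Laurent coefficients at a pole is the trivial monodromy criterion of
Duistermaat and Gr\"unbaum \cite{DG}, and the last step of Lemma
\ref{lem:nonchar} adapts their argument to operator coefficients. For
flat Schr\"odinger operators these conditions are the locus equations,
and the invariance in Lemma \ref{lem:Q} is the familiar invariance of
quasi-invariants \cite{CFV,BC}. Berest and Veselov \cite{BV} showed
that trivial monodromy in flat space forces the poles onto hyperplanes.
In one variable, trivial monodromy is deduced from infinitely many
polynomial eigenfunctions in \cite{GGM}. Here we assume nothing about
the metric, the singularities or the monodromy, and derive all of them
from the codimension of one finite dimensional subspace.

Section \ref{sec:ops} sets up a way of counting linear conditions along
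a hypersurface. Sections \ref{sec:lie}--\ref{sec:example} prove the
four results in the order listed, and Section \ref{sec:summary} says
what remains open.

\section{Differential operators along a hypersurface}\label{sec:ops}

Throughout, $d\geq2$. We identify $\cP_n$ with the forms of degree $n$
in $z_0,\dots,z_d$, that is, with the sections of $\mathcal O(n)$ on
$\bP^d$. An operator of \emph{weight} $n\in\mathbb Z$ is a
differential operator with rational coefficients acting on
$\mathcal O(n)$. Its poles are counted in all affine charts, so the
hyperplane at infinity is not special. If $G$ is a homogeneous
rational function of degree $k$, the \emph{gauge transform} $G^{-1}TG$
has weight $n-k$.

Let $Z\subset\bP^d$ be an irreducible hypersurface. We work in a small
polydisc about a smooth point of $Z$ that lies on no other polar
hypersurface of $T$. Choose a holomorphic trivialization of
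$\mathcal O(n)$ and holomorphic coordinates $x,y_1,\dots,y_{d-1}$ with
$Z=\{x=0\}$. For a Laurent series $f=\sum f_i(y)x^i$ put
$\eps_if=f_i$. A \emph{condition} is a finite sum
\[
 \Phi=\sum_{i\geq0,\,\gamma}c_{i\gamma}(y)\,\pa_y^\gamma\eps_i
\]
with holomorphic coefficients. Its \emph{order} is the largest
$i+|\gamma|$ that occurs. We use two orderings of the exponents
$(i,\gamma)$. The \emph{lexicographic} ordering compares $i$ first.
The \emph{graded} ordering compares $i+|\gamma|$ first and breaks ties
lexicographically. The largest exponent that occurs is the
\emph{leading exponent}. Unless we say otherwise the ordering is
graded.

\begin{lemma}\label{lem:count}
Let $\Phi_1,\dots,\Phi_k$ be non-zero conditions of orders at most
$w_1,\dots,w_k$. Suppose that, in one of the two orderings, their
leading exponents have distinct first entries. Let $p\in Z$ be a point
where no leading coefficient vanishes. Then, for every $N$, the
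$\sum_j\nu_{N-w_j}$ functionals
\[
 f\mapsto(\pa_y^\gamma\Phi_jf)(p),\qquad |\gamma|\leq N-w_j,
\]
are linearly independent functions of the $N$-jet of $f$ at $p$. If
the $\Phi_j$ annihilate $\cM\subset\cP_n$, then
$\codim\cM\geq\sum_j\nu_{n-w_j}$.
\end{lemma}

\begin{proof}
Applying $\pa_y^\gamma$ keeps the leading coefficient and adds
$(0,\gamma)$ to the leading exponent. The functionals therefore have
distinct leading exponents. The last claim holds because $\cP_n$ maps
isomorphically onto the $n$-jets at $p$, whatever the coordinates and
the trivialization.
\end{proof}

With $\theta=x\pa_x$, a non-zero operator of order at most $r$ has an
expansion
\begin{equation}\label{eq:expand}
 T=\sum_{\kappa,\delta}x^{-\kappa}\,\pi_{\kappa\delta}(\theta)\,
 \pa_y^\delta .
\end{equation}
Here $\kappa$ is bounded above, and $\pi_{\kappa\delta}$ is a
polynomial of degree at most $r-|\delta|$ whose coefficients are
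holomorphic in $y$. The term $x^{-\kappa}\pi(\theta)\pa_y^\delta$ with
the largest $(\kappa,\delta)$ is the \emph{leading term}, and
$\kappa+|\delta|$ is the \emph{height} of $T$. By a \emph{root} of
$\pi$ we mean an integer $i$ such that $\pi(i)$ vanishes identically
in $y$. We call $T$ \emph{Fuchsian} along $Z$ if its height is at most
$r$. Equivalently, the coefficient of each derivative of order $j$ has
a pole of order at most $r-j$.

Let $\Phi$ be a condition, or let $\Phi=\eps_j$ with $j<0$, to which
we assign the exponent $(j,0)$. Then $f\mapsto\Phi(Tf)$, for
holomorphic $f$, is a condition. We denote it by $\Phi T$, and define
$\Phi T^t$ by iteration.

\begin{lemma}\label{lem:step}
Let $\Phi$ have leading exponent $(j,\gamma)$, and let $T$ have
leading term $x^{-\kappa}\pi(\theta)\pa_y^\delta$. Then $\Phi T$ has
order at most $j+|\gamma|+\kappa+|\delta|$. If $j+\kappa$ is
non-negative and not a root of $\pi$, its leading exponent is
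$(j+\kappa,\gamma+\delta)$. If $T$ preserves a space of holomorphic
functions annihilated by $\Phi$, then $\Phi T$ also annihilates it.
\end{lemma}

\begin{proof}
The last claim is clear. The others follow from the Leibniz rule and
\[
 \eps_iT=\sum_{i+\kappa'\geq0}\pi_{\kappa'\delta'}(i+\kappa')\,
 \pa_y^{\delta'}\eps_{i+\kappa'}. \qedhere
\]
\end{proof}

In particular, if $T\cM\subset\cM$, then $\eps_jT^t$ annihilates $\cM$
for all $j<0$ and $t\geq1$.

\section{The Lie algebraic class}\label{sec:lie}

An operator of weight $n$ is \emph{Lie algebraic} if it is a
polynomial in the $z_i\,\pa/\pa z_j$. We recall a standard fact. By
the Euler sequence, every holomorphic symmetric contravariant tensor
on $\bP^d$ is a polynomial in the vector fields $z_i\,\pa/\pa z_j$.
Subtracting principal symbols one at a time, we see that an operator
of order $r$ without poles is Lie algebraic, of degree at most $r$ in
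the generators. Likewise, if only the zeroth order coefficient has
poles, the operator is the sum of a Lie algebraic operator and a
rational function.

We call $T$ \emph{exceptional} if no gauge transform of $T$ is Lie
algebraic. We call $\cM$ \emph{exceptional for order $r$} if
$\cD_r(\cM)$ contains an exceptional operator. Allowing gauge
transforms discards subspaces such as $z_0\cP_{n-1}$, which are
excluded separately in \cite{GKM07}.

\begin{theorem}\label{thm:gap}
Let $n\geq r\geq2$. If
\[ \codim\cM<\min(\nu_{n-r+1},\beta_{n,r}), \]
then every element of $\cD_r(\cM)$ is Lie algebraic. There is a
subspace of codimension $\min(\nu_{n-r+1},\beta_{n,r})$ that is
exceptional for order $r$.
\end{theorem}

The main step is the following lemma.

\begin{lemma}\label{lem:fuchs}
If $\codim\cM<\beta_{n,r}$, then every $T\in\cD_r(\cM)$ has rational
coefficients and is Fuchsian along every hypersurface.
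\end{lemma}

\begin{proof}
The action of $T$ on a basis of $\cM$ gives a linear system for the
coefficients of $T$ over the field of rational functions. If the
system has full column rank, these coefficients are rational.
Otherwise some non-zero operator $A$ of order at most $r$, with
polynomial coefficients, annihilates $\cM$. At a generic point $p$ the
functionals $f\mapsto(\pa^\gamma Af)(p)$, with $\gamma\in\mathbb N^d$
and $|\gamma|\leq n-r$, have distinct leading derivatives. This gives
$\codim\cM\geq\dim\cP_{n-r}\geq\beta_{n,r}$, a contradiction.

Now suppose that $T$ has height $r+s$ along $Z$, with $s\geq1$. Let
$x^{-\kappa}\pi(\theta)\pa_y^\delta$ be the leading term and put
$q=r-|\delta|$. Then $\kappa=q+s$, and $\pi$ has at most $q$ roots.
Hence there are residues $0\leq\rho_0<\dots<\rho_{s-1}<\kappa$ whose
classes modulo $\kappa$ contain no root. Necessarily $\rho_j\leq q+j$.
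By Lemma \ref{lem:step}, the condition $\eps_{\rho_j-\kappa}T^{t+1}$
annihilates $\cM$ and has leading exponent
$(\rho_j+t\kappa,(t+1)\delta)$. Its order is
\[
 \rho_j+|\delta|+t(r+s)\leq r+j+t(r+s)\leq r+(r+1)(ts+j).
\]
The first entries $\rho_j+t\kappa$ are distinct, and $ts+j$ runs once
through the non-negative integers. Lemma \ref{lem:count} gives
$\codim\cM\geq\beta_{n,r}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $T\in\cD_r(\cM)$. By Lemma \ref{lem:fuchs} it is rational and
Fuchsian. If it has a pole along $Z$, then $\eps_jT\neq0$ for some
$j<0$. This condition annihilates $\cM$ and has order at most $r-1$,
so $\codim\cM\geq\nu_{n-r+1}$. Hence $T$ has no pole and is Lie
algebraic.

For sharpness, take affine coordinates $(x,y)$. The operator
$\pa_x^r-rx^{-1}\pa_x^{r-1}$ sends $x^i$ to
$i(i-1)\cdots(i-r+2)(i-2r+1)x^{i-r}$. It preserves the span of the
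monomials $x^iy^\gamma\in\cP_n$ with $i\neq r-1$, which has
codimension $\nu_{n-r+1}$. Its indicial roots at $x=0$ are not
consecutive integers. A gauge transformation shifts them all equally,
so it cannot remove the pole.

The operator $x^{-1}\pa_x^r$ preserves
\begin{equation}\label{eq:sparse}
 \langle x^iy^\gamma\in\cP_n:\ i\not\equiv r \bmod (r+1)\rangle,
\end{equation}
which has codimension $\beta_{n,r}$. Its principal symbol is gauge
invariant and has a pole.
\end{proof}

\section{Exceptional subspaces}\label{sec:exc}

From now on operators have order at most two, and $g$ denotes the
principal symbol. We allow $g$ to be degenerate.

An irreducible hypersurface $Z$ is a \emph{mirror} of multiplicity
$m\geq1$ for an operator $H$ if, near some smooth point of $Z$ and in
suitable coordinates and trivialization,
\begin{equation}\label{eq:mirror}
 H=\pa_x^2-\frac{m(m+1)}{x^2}+\sum_{j\geq0}x^jS_j,\qquad
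 S_1=S_3=\dots=S_{2m-1}=0,
\end{equation}
where the $S_j$ are holomorphic differential operators in $y$. Thus
$H$ is invariant under $x\mapsto-x$ up to terms of order $x^{2m+1}$.

A non-zero form $G$ of degree $k$ is a \emph{gauge factor} for an
operator $T$ of weight $n$ if
\begin{equation}\label{eq:LU}
 G^{-1}TG=L-U,
\end{equation}
where $L$ is Lie algebraic of weight $n-k$ and $U$ is a rational
function with the following property. Each irreducible polar
hypersurface $\{F=0\}$ of $U$ is a mirror for $L-U$, and $F^m$ divides
$G$, where $m$ is its multiplicity.

If there is no mirror, $U$ is constant. If there is one, the indicial
roots $-m$ and $m+1$ are not consecutive. So an operator with a gauge
factor is exceptional exactly when it has a mirror.

\begin{theorem}\label{thm:main}
If $T\in\cD_2(\cM)$ and $\codim\cM<\beta_n$, then $T$ has a gauge
factor whose degree $k$ satisfies
\begin{equation}\label{eq:lower}
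 \codim\cM\geq\nu_{n-1}+\nu_{n-3}+\dots+\nu_{n-2k+1}.
\end{equation}
Conversely, an operator of weight $n$ with a gauge factor of degree
$k$ preserves a subspace of $\cP_n$ of codimension at most
$k\,\nu_{n+k}$.
\end{theorem}

The threshold $\beta_n$ is sharp, by \eqref{eq:sparse}. So is
\eqref{eq:lower}: the operator $\pa_x^2-2kx^{-1}\pa_x$ has a mirror of
multiplicity $k$, and it preserves the span of the
$x^iy^\gamma\in\cP_n$ with $i\neq1,3,\dots,2k-1$. As $n\to\infty$ we
have $\nu_{n+j}/\nu_n\to1$ for fixed $j$, and $\beta_n/\nu_n\to\infty$.
The two halves of the theorem therefore give an exact characterization.

\begin{corollary}\label{cor:level}
Fix $d$ and $k$, and let $n$ be large enough in terms of them. A second
order operator preserves a subspace of $\cP_n$ of codimension at most
$(k+\frac12)\nu_n$ if and only if it has a gauge factor of degree at
most $k$.
\end{corollary}

For Schr\"odinger operators, \eqref{eq:mirror} can be read off from
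the metric and the potential. Suppose that $T$ is locally conjugate,
by a function, to $\Delta_g-V$, and that the metric is $dx^2+h(x)$ in
geodesic normal coordinates along $Z$. Put $J=(\det h)^{1/4}$.
Conjugation by $J$ removes the term in $\pa_x$. So \eqref{eq:mirror}
says that
\[
 h\qquad\text{and}\qquad V+J^{-1}\pa_x^2J-\frac{m(m+1)}{x^2}
\]
are holomorphic and have no terms in $x,x^3,\dots,x^{2m-1}$. In
particular, mirrors are totally geodesic. The weight $n-k$ of $L$ and
the equations $S_{2j-1}=0$ take the place of the linear and the
quadratic constraint in \cite[Theorem 4.11]{GKM07}.

We need four lemmas. Conjugating \eqref{eq:mirror} by $x^m$ gives an
operator of the form
\begin{equation}\label{eq:hatT}
 \hT=\pa_x^2-\frac{2m}{x}\pa_x+\sum_{j\geq-1}x^jS_j,
\end{equation}
with $S_{-1}=0$. For any operator of this form and any holomorphic $u$,
\begin{equation}\label{eq:rec}
 (\hT u)_{i-2}=i(i-2m-1)u_i+\sum_{j=-1}^{i-2}S_ju_{i-2-j}.
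\end{equation}

\begin{lemma}\label{lem:Q}
Suppose that $S_{-1}=S_1=\dots=S_{2m-1}=0$ in \eqref{eq:hatT}. For
$0\leq t\leq m$, let $Q_t$ be the space of holomorphic $u$ with
$u_1=u_3=\dots=u_{2t-1}=0$. Then $u\in Q_t$ if and only if
$u,\hT u,\dots,\hT^tu$ are holomorphic. Moreover $\hT Q_m\subset Q_m$.
\end{lemma}

\begin{proof}
Let $u\in Q_t$. By \eqref{eq:rec}, $(\hT u)_{2j-1}=0$ for
$0\leq j<t$, and $(\hT u)_{2t-1}=(2t+1)(2t-2m)u_{2t+1}$. So for $t<m$
we have $\hT u\in Q_t$ exactly when $u\in Q_{t+1}$, and for $t=m$ we
always have $\hT u\in Q_m$. Both claims follow.
\end{proof}

We say that a space of holomorphic functions has $k$ \emph{gaps} along
$Z$ if it is annihilated by $k$ conditions as in Lemma
\ref{lem:count}, of orders at most $1,3,\dots,2k-1$. In the next two
lemmas we assume that $T\in\cD_2(\cM)$ and $\codim\cM<\beta_n$. Then
$T$ is Fuchsian by Lemma \ref{lem:fuchs}. Also, $\cM$ cannot have
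arbitrarily many gaps, because $\sum_{t\ge0}\nu_{n-1-2t}\geq\beta_n$.

\begin{lemma}\label{lem:nonchar}
Suppose that $g(dx,dx)\neq0$ at the chosen point of $Z$. Then there
are integers $a,m\geq0$, coordinates and a trivialization such that
$\hT=x^{-a}Tx^a$ has the form \eqref{eq:hatT} with
$S_{-1}=S_1=\dots=S_{2m-1}=0$. Moreover $\cM\subset x^aQ_m$, so that
$\cM$ has $a+m$ gaps along $Z$.
\end{lemma}

\begin{proof}
\emph{Normal form.} Solve the non-characteristic Cauchy problem
$g(dx,dx)=1$, $x|_Z=0$, and take the $y_i$ constant along the vector
field $g(dx,\cdot)$. Then
\[
 T=x^{-2}\pi(\theta)+b(x,y)\pa_x+\sum_{j\geq-1}x^jS_j,
\]
where $\pi$ is monic of degree two, $b$ is holomorphic, and $S_{-1}$
has order at most one. The leading term is $x^{-2}\pi(\theta)$.

If $\pi$ had no positive odd root, the conditions $\eps_{-1}T^{t+1}$
would have leading exponents $(2t+1,0)$ and would give arbitrarily
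many gaps. The conditions $\eps_{-2}T^{t+1}$ show in the same way that
$\pi$ has a non-negative even root. Hence
$\pi=(\theta-a)(\theta-a-2m-1)$ with $a,m\geq0$. A change of
trivialization removes $b$, and then $\hT=x^{-a}Tx^a$ has the form
\eqref{eq:hatT}, with new $S_j$ of order at most $j+2$.

If $f\in\cM$ vanished along $Z$ to exact order $i<a$, then $T^tf$
would have exact order $i-2t$ for all $t$, which is impossible. So
$\hM=x^{-a}\cM$ is a $\hT$-invariant space of holomorphic functions.
Together with $\eps_0,\dots,\eps_{a-1}$, any $k$ gaps of $\hM$ give
$a+k$ gaps of $\cM$. Hence $\hM$ cannot have arbitrarily many gaps.

\emph{The obstruction vanishes.} Let $\lambda$ be an indeterminate
that commutes with operators in $y$. For a polynomial
$A=\sum A^{(t)}\lambda^t$ with such operators as coefficients, define
the condition $[A]=\sum A^{(t)}\eps_0\hT^t$. Put $A_{-1}=0$, $A_0=1$
and
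\begin{equation}\label{eq:A}
 i(i-2m-1)A_i=\lambda A_{i-2}-\sum_{j=-1}^{i-2}S_jA_{i-2-j},
 \qquad 1\leq i\leq2m.
\end{equation}
Let $R$ be the right-hand side of \eqref{eq:A} for $i=2m+1$. By
induction from \eqref{eq:rec}, $u_i=[A_i]u$ for all $u\in\hM$ and
$i\leq2m$. The case $i=2m+1$ of \eqref{eq:rec} then shows that $[R]$
annihilates $\hM$. If we count $\lambda$ as having order two, $A_i$
has order at most $i$ and $R$ has order at most $2m+1$.

Suppose that $R\neq0$. The leading term of $\hT$ is
$x^{-2}\theta(\theta-2m-1)$, so $\eps_0\hT^t$ has leading exponent
$(2t,0)$. The non-zero summands of $[R]$ therefore have distinct
leading exponents, and the leading exponent of $[R]$ has the form
$(2t_0,\delta)$. For every $t\geq0$, the condition $[R]\hT^t$ has
leading exponent $(2t_0+2t,\delta)$ and order at most $2m+1+2t$. For
$0\leq t<m$, the condition $\eps_{-1}\hT^{t+1}$ has leading exponent
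$(2t+1,0)$. Together these give $\hM$ arbitrarily many gaps. Hence
$R=0$.

\emph{The odd terms vanish.} Suppose that $S_{2p-1}\neq0$ for some
$0\leq p\leq m$, and take the least such $p$. By \eqref{eq:A}, $A_i=0$
for odd $i<2p+1$. Since $\deg_\lambda A_i\leq i/2$, induction gives,
for indices up to $2m$,
\[
 A_{2t}=c_t\lambda^t+\cdots,\qquad
 A_{2p+1+2t}=e_t\,S_{2p-1}\lambda^t+\cdots,
\]
where the dots have lower degree in $\lambda$. Here $c_0=1$ and
$e_{-1}=0$. The constants $c_t$ and $e_t$ are obtained from $c_{t-1}$
and $e_{t-1}-c_t$, respectively, on division by the negative number
$i(i-2m-1)$. Hence $(-1)^tc_t>0$ and $(-1)^te_t>0$. The coefficient of
$\lambda^{m-p}$ in $R$ is $(e_{m-p-1}-c_{m-p})S_{2p-1}\neq0$, a
contradiction.

Finally, $\hM\subset Q_m$ by Lemma \ref{lem:Q}.
\end{proof}

\begin{lemma}\label{lem:char}
Suppose that $g(dx,dx)$ vanishes on $Z$. Then there is a least integer
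$a\geq0$ such that $x^{-a}Tx^a$ has no pole along $Z$, and $\cM$ has
$a$ gaps along $Z$.
\end{lemma}

\begin{proof}
The polynomial $\pi_{2,0}$ in \eqref{eq:expand} has degree at most
one. If it were non-zero, it would belong to the leading term. As in
the previous proof, it would then need both an even and an odd root.
So $\pi_{2,0}=0$, and
\[ T=x^{-1}B(\theta)+(\text{terms with }\kappa\leq0), \]
where $B$ is a polynomial whose coefficients are operators in $y$.
Conjugation by $x^a$ replaces $\theta$ by $\theta+a$, and
$x^{-1}\theta=\pa_x$. Hence $x^{-a}Tx^a$ has no pole exactly when
$B(a)=0$.

The condition $\eps_{-1}T^{t+1}$ has order at most $2t+1$. It equals
$B(0)B(1)\cdots B(t)\eps_t$ plus terms in $\eps_0,\dots,\eps_{t-1}$.
The ring of differential operators in $y$ has no zero divisors. So if
$B(0),\dots,B(k-1)$ are non-zero, $\cM$ has $k$ gaps in the
lexicographic ordering. Both claims follow.
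\end{proof}

The last lemma adds up gaps at different points. It is a
semicontinuity argument of the kind used in polynomial interpolation.

\begin{lemma}\label{lem:line}
Let $(s,y)$ be affine coordinates, and let $p_j=(b_j,0)$,
$1\leq j\leq l$, be distinct points. Let $\phi_j(y)$ be holomorphic
germs with $\phi_j(0)=b_j$, let $\mu_j\geq0$ be integers, and put
$n_j=n-\mu_1-\dots-\mu_{j-1}$. Let $V_j$ be a space of linear
functionals on $n_j$-jets at $p_j$ that vanish on all multiples of
$(s-\phi_j(y))^{\mu_j}$, with $V_j=0$ if $n_j<0$. Then the map
$\bigoplus_jV_j\to\cP_n^*$ is injective.
\end{lemma}

\begin{proof}
First let all $\phi_j$ be constant. Suppose that $\sum\ell_j$ vanishes
on $\cP_n$, where $\ell_j\in V_j$, and let $j$ be the last index with
$\ell_j\neq0$. The subspace $\prod_{i<j}(s-b_i)^{\mu_i}\cP_{n_j}$ is
annihilated by $\ell_1,\dots,\ell_{j-1}$ and maps onto the $n_j$-jets
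at $p_j$. So $\ell_j=0$, a contradiction.

In general, let $V_j^\epsilon$ consist of the functionals
$f\mapsto\ell(f(s,y/\epsilon))$ with $\ell\in V_j$. They vanish on the
multiples of $(s-\phi_j(\epsilon y))^{\mu_j}$. Along some sequence
$\epsilon\to0$, each $V_j^\epsilon$ converges in its Grassmannian, and
the first case applies to the limits. Injectivity is an open
condition, so it holds for some $\epsilon\neq0$. Since $\cP_n$ is
invariant under the scaling, it holds for $\epsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z=\{F_Z=0\}$ run over the irreducible polar hypersurfaces of $T$.
Put $k_Z=a+m$ in the case of Lemma \ref{lem:nonchar}, and $k_Z=a$ in
the case of Lemma \ref{lem:char}. These numbers do not depend on the
local choices. In the first case this is because
$T(F_Z^i)=\pi(i)\,g(dF_Z,dF_Z)F_Z^{i-2}+O(F_Z^{i-1})$ in any affine
chart, and in the second it is clear from the definition of $a$.

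Let $G=\prod F_Z^{k_Z}$ and $k=\deg G$. By the two lemmas, along each
hypersurface the operator $G^{-1}TG$ either has no pole or has the
form \eqref{eq:mirror}. So only its zeroth order coefficient has
poles. By the first paragraph of Section \ref{sec:lie}, it has the
form \eqref{eq:LU}, and $G$ is a gauge factor.

To prove \eqref{eq:lower}, take a generic line. It meets each $Z$
transversally in $\deg Z$ points, at each of which one of the two
lemmas applies. Call all these points $p_1,\dots,p_l$, and put
$k_j=k_Z$ for $p_j\in Z$, so that $\sum k_j=k$. Choose affine
coordinates in which the line is $y=0$ and the points are finite. Near
$p_j$ the hypersurface is a graph $s=\phi_j(y)$, and $\cM$ has $k_j$
gaps. After a small translation of the line, Lemma \ref{lem:count}
applies at every $p_j$.

Put $\mu_j=2k_j$, and let $V_j$ be spanned by the functionals of Lemma
\ref{lem:count} with $N=n_j$. They involve only $\eps_i$ with
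$i<2k_j$, so Lemma \ref{lem:line} applies. Therefore
\[
 \codim\cM\geq\sum_j\dim V_j
 =\sum_j\sum_{t=0}^{k_j-1}\nu_{n_j-1-2t}
 =\sum_{t=0}^{k-1}\nu_{n-1-2t}.
\]

Conversely, let $G=A\prod F_j^{m_j}$ be a gauge factor of degree $k$,
where the $\{F_j=0\}$ are the mirrors and the $m_j$ their
multiplicities. Put $n'=n-\deg A$ and $T'=A^{-1}TA$. The only poles of
$T'$ are the mirrors, and in a suitable trivialization $T'$ satisfies
the hypothesis of Lemma \ref{lem:Q} along each of them. Define
\[
 \cN_t=\{f\in\cP_{n'}:\ (T')^if\in\cP_{n'}\text{ for all }i\leq t\},
 \qquad F_{(t)}=\prod_{m_j\geq t}F_j,
\]
and let $d_t=\deg F_{(t)}$. Let $f\in\cN_{t-1}$. By Lemma \ref{lem:Q},
$(T')^tf$ has at most simple poles, and only along mirrors with
$m_j\geq t$. So $(T')^t$ embeds $\cN_{t-1}/\cN_t$ in
$F_{(t)}^{-1}\cP_{n'+d_t}/\cP_{n'}$, which has dimension at most
$d_t\nu_{n+k}$.

The space $\cN=\bigcap\cN_t$ is $T'$-invariant, so $A\cN$ is
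$T$-invariant. Now $\sum_{t\ge1}d_t=k-\deg A$, and $A\cP_{n'}$ has
codimension at most $(\deg A)\nu_n$ in $\cP_n$. Hence $A\cN$ has
codimension at most $k\nu_{n+k}$.
\end{proof}

\section{Classification of $\mathrm X_1$ subspaces and operators}
\label{sec:class}

An \emph{$\mathrm X_1$ subspace} is a subspace of least codimension
among those that are exceptional for order two. For a linear form
$\ell$ and a vector $v\in\mathbb C^{d+1}$ with $\ell(v)\neq0$, put
\[
 \cE_n^{\ell,v}=\{f\in\cP_n:\ \pa_vf=0\text{ on the hyperplane }\ell=0\}.
\]
The pairs consisting of a hyperplane and a point outside it form one
$\mathrm{SL}_{d+1}$ orbit. So, in homogeneous coordinates
$x,y_1,\dots,y_d$, each of these spaces is equivalent to
\[
 \cE_n=\langle x^iy^\gamma:\ i+|\gamma|=n,\ i\neq1\rangle .
\]

\begin{theorem}\label{thm:X1}
Suppose that $\nu_{n-1}<\beta_n$, which is the case for all
$n\geq3d$. Then the $\mathrm X_1$ subspaces of $\cP_n$ are exactly the
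spaces $\cE_n^{\ell,v}$.
\end{theorem}

\begin{proof}
We have $\beta_n-\nu_{n-1}\geq\nu_{n-5}-(\nu_{n-1}-\nu_{n-2})$, and
for $n\geq3d$,
\[
 \frac{\nu_{n-5}}{\nu_{n-1}-\nu_{n-2}}
 =\frac{n-1}{d-1}\cdot\frac{n-2}{n+d-3}\cdot\frac{n-3}{n+d-4}
 \cdot\frac{n-4}{n+d-5}
 >3\cdot\frac34\cdot\frac34\cdot\frac23>1 .
\]

Assume now that $\nu_{n-1}<\beta_n$, which forces $n\geq5$. By Theorem
\ref{thm:gap} and its proof, the least codimension is $\nu_{n-1}$ and
$\cE_n$ is an $\mathrm X_1$ subspace. Conversely, let $\cM$ have
codimension $\nu_{n-1}$ and let $T\in\cD_2(\cM)$ be exceptional. Then
$T$ has a mirror. Since $\nu_{n-3}>0$, the gauge factor constructed in
the proof of Theorem \ref{thm:main} has degree one, by
\eqref{eq:lower}. So the mirror is a hyperplane, and $a=0$, $m=1$ in
Lemma \ref{lem:nonchar}.

Take affine coordinates $(x,y)$ in which this hyperplane is $x=0$. The
inclusion $\cM\subset Q_1$ says that $\cM$ is annihilated by a
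condition $\Phi=\eps_1+Y\eps_0$, where $Y$ is a holomorphic operator
in $y$ of order at most one. The image $\Phi(\cP_n)$ has dimension at
most $\codim\cM=\nu_{n-1}$. It contains the space $\cP_{n-1}(y)$ of
polynomials in $y$ of degree at most $n-1$, which has that dimension.
Hence $\cM=\ker\Phi|_{\cP_n}$, and $Y$ maps $\cP_n(y)$ into
$\cP_{n-1}(y)$.

Applying $Y$ to $1$ and to the $y_i$ shows that its coefficients are
polynomials. Write $Y=\sum_{j\geq-1}Y_j$, where $Y_j$ raises degrees
by $j$, and let $E=\sum y_i\pa_{y_i}$. For $j\geq0$ we have
$Y_jy_i^n=0$ for all $i$, so $Y_j=h_j(y)(n-E)$ for a form $h_j$ of
degree $j$. For $j\geq1$ we also have $Y_jy_1^{n-1}=0$, so $h_j=0$.
Therefore
\[ Y=\sum u_i\pa_{y_i}+c\,(n-E) \]
with constants $u_i$ and $c$. On $x=0$, the operator $n-E$ is the
derivative with respect to the homogenizing variable. So $\Phi f$ is
the restriction of $\pa_vf$ to $x=0$, for a constant vector $v$ whose
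$x$-component is $1$.
\end{proof}

The hypothesis cannot be weakened. If $n\geq2$ and
$\beta_n\leq\nu_{n-1}$, then \eqref{eq:sparse} with $r=2$ is an
$\mathrm X_1$ subspace. It contains all monomials of degree at most
one in $x$, so it realizes all $1$-jets away from a single point of
$\bP^d$. The space $\cE_n$ fails to do so along a whole hyperplane, so
the two are not equivalent.

\begin{proposition}\label{prop:basis}
Suppose that $\nu_{n-1}<\beta_n$. In homogeneous coordinates
$x,y_1,\dots,y_d$, with $\pa_i=\pa/\pa y_i$, a basis of $\cD_2(\cE_n)$
is
\begin{gather}
 y_iy_j\Bigl(\pa_x^2-\frac2x\,\pa_x\Bigr),\label{eq:polar}\\
 y_i(x\pa_x^2-\pa_x),\qquad x^2\pa_x\pa_i,\qquad x^2\pa_i\pa_j,
 \qquad y_iy_j\pa_k\pa_l,\qquad y_i\pa_j,\qquad 1,\label{eq:regular}
\end{gather}
where products $y_iy_j$ and $\pa_i\pa_j$ are taken without repetition.
Hence
\[
 \dim\cD_2(\cE_n)=\Bigl(\tbinom{d+1}{2}+1\Bigr)^2+d(d+2).
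\]
An element is exceptional if and only if it involves
\eqref{eq:polar}.
\end{proposition}

\begin{proof}
The listed operators preserve $\cE_n$, as one sees on monomials. Let
$T\in\cD_2(\cE_n)$. By Lemma \ref{lem:fuchs}, along any hypersurface
the polar part of $Tf$ is given by the conditions $\eps_{-1}T$ and
$\eps_{-2}T$, of orders at most one and zero. They annihilate $\cE_n$.
Away from $x=0$, the space $\cE_n\supset x^2\cP_{n-2}$ realizes all
$1$-jets, so $T$ has no pole there. Along $x=0$, the only conditions of
order at most one that annihilate $\cE_n$ are the multiples of
$\eps_1$. So the polar part of $Tf$ is $x^{-1}\phi(y)f_1$, with $\phi$
homogeneous of degree two. Taking $f=xy_1^{n-1}$ and $f=xy_2^{n-1}$
shows that $\phi$ is a polynomial. After subtracting a unique
combination of the operators \eqref{eq:polar}, we may assume that $T$
is Lie algebraic.

Put $E=\sum y_i\pa_i$. The monomials $z^\alpha\pa^\gamma$ with
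$|\alpha|=|\gamma|\leq2$ that do not contain both $x$ and $\pa_x$ form
a basis of the Lie algebraic operators of order at most two. They span
by the Euler relation $x\pa_x=n-E$, and their symbols are independent
modulo the symbol of that relation. Since $\cE_n$ is graded by the
degree in $x$, we may assume that $T$ changes this degree by a fixed
$j\in\{-2,\dots,2\}$.

For $j=0$ and $j=2$, all basis monomials appear in \eqref{eq:regular}.
For $j=-2$ we have $T=q(y)\pa_x^2$, and the action on $x^3y_1^{n-3}$
gives $q=0$.

For $j=-1$ we have $T=B\pa_x$, where $B$ is a first order operator in
$y$ that must kill all forms of degree $n-2$. Testing on the
$y_i^{n-2}$ gives $B=h(y)(n-2-E)$ with $h$ linear. By the Euler
relation, $T=h(y)(x\pa_x-1)\pa_x$.

For $j=1$ we have $T=xB$, where $B=\sum_ky_kq_k(\pa)+\pa_u$ with
quadratic forms $q_k$ and $\pa_u=\sum u_i\pa_i$. It must kill
$(\xi\cdot y)^n$ for every $\xi$, so
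$(n-1)q_k(\xi)=-(u\cdot\xi)\xi_k$. Hence
$(n-1)T=x(n-1-E)\pa_u=x^2\pa_x\pa_u$.

The same decomposition shows that the list is linearly independent.
Finally, an element that involves \eqref{eq:polar} has indicial roots
$0$ and $3$ along $x=0$, and so is exceptional. The others are Lie
algebraic.
\end{proof}

On putting $d=1$, the inequality $\nu_{n-1}<\beta_n$ becomes $n\geq5$
and the dimension becomes $7$, in agreement with \cite{GKM07,GKM10}.

\section{An example of an exceptional many-body potential}
\label{sec:example}

Let $N\geq1$, $n\geq3$ and $q\geq1$ be integers such that $\tau=n/q$
satisfies $\tau>\frac12$ and $\tau\neq1$. Let $a>0$, $b\in\mathbb R$
and $\alpha>2$, and put $\tilde n=q+2N-2$ and
\[
 W(z)=z(az+b)^2-2a\bigl(2n+2\tau(N-1)+\alpha\bigr)z+\frac{\alpha^2}{z}.
\]
On the chamber $x_1>\dots>x_N>0$, $y>0$, consider
$\cH=-\sum_i\pa_{x_i}^2-\tau\pa_y^2+V$, where
\begin{equation}\label{eq:V}
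\begin{split}
 V={}&\sum_i\Bigl(W(x_i^2)-\frac1{4x_i^2}\Bigr)
 -\frac{W(-y^2)}{\tau}-\frac{\tau}{4y^2}\\
 &+4\tau(\tau-1)\sum_{i<j}\frac{x_i^2+x_j^2}{(x_i^2-x_j^2)^2}
 +4(1-\tau)\sum_i\frac{x_i^2-y^2}{(x_i^2+y^2)^2}.
\end{split}
\end{equation}
Both external fields are confining sextics. Without the last sum,
$\cH$ separates into two Lie algebraic models of the kind treated in
\cite{ST}. After the substitution $\eta=\mathrm iy$, the inverse square
terms are those of a known deformed Calogero--Moser system
\cite{CFV,BC}, whose elliptic version appears in \cite{LT}. What we
add is the algebraic sector in the sextic field.

Put $z_i=x_i^2$, $w=-y^2$, $F=\prod_i(z_i-w)$ and
$h(z)=\alpha-bz-az^2$. Let $\mu=\mu_1\mu_2$, where
\[
 \mu_1=\prod_{i<j}(z_i-z_j)^\tau\prod_ix_i^{\alpha+1/2}
 e^{-az_i^2/4-bz_i/2},\qquad
 \mu_2=y^{\alpha/\tau+1/2}e^{-(aw^2/4+bw/2)/\tau}.
\]
Let $\cM$ be the space of polynomials $f(z_1,\dots,z_N,w)$ that are
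symmetric in the $z_i$, have degree at most $n$ in each $z_i$ and at
most $\tilde n$ in $w$, and satisfy
\begin{equation}\label{eq:qi}
 w\,(\pa_{z_1}+\tau\pa_w)f+h(w)f=0\qquad\text{on }z_1=w .
\end{equation}
Taking $w$ and the elementary symmetric functions of the $z_i$ as
variables, we regard $\cM$ as a subspace of $\cP_{n+\tilde n}$ with
$d=N+1$.

\begin{theorem}\label{thm:example}
The space $\mu F^{-1}\cM$ consists of square integrable functions and
has a basis of eigenfunctions of $\cH$, with real eigenvalues. The
subspace $\cM$ is exceptional, and
\[
 \dim\cM\geq\binom{n+N-1}{N-1}\Bigl(\frac{n(q+N-1)}{N}-2\Bigr)>0 .
\]
\end{theorem}

\begin{proof}
\emph{Algebraic form.} Differentiation gives, up to an additive
constant,
\begin{align*}
 \mu_1^{-1}\sum_i\pa_{x_i}^2\mu_1={}&\sum_i\Bigl(z_i(az_i+b)^2
 -a\bigl(2\alpha+4+4\tau(N-1)\bigr)z_i
 +\frac{\alpha^2-\frac14}{z_i}\Bigr)\\
 &+4\tau(\tau-1)\sum_{i<j}\frac{z_i+z_j}{(z_i-z_j)^2}.
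\end{align*}
The same formula holds for $\mu_2$, with $N=1$, with $y^2$ in place of
$z_1$, and with $(a,-b,\alpha)/\tau$ in place of $(a,b,\alpha)$. Hence
$-\mu^{-1}\cH\mu=L-U+\text{const}$, where
\begin{align*}
 L={}&4\sum_i\Bigl(z_i\pa_{z_i}^2+(h(z_i)+1)\pa_{z_i}+a(n-1)z_i\Bigr)
 +8\tau\sum_{i<j}\frac{z_i\pa_{z_i}-z_j\pa_{z_j}}{z_i-z_j}\\
 &-4\Bigl(\tau w\pa_w^2+(h(w)+\tau)\pa_w+a(\tilde n-N)w\Bigr),\\
 U={}&4(1-\tau)\sum_i\frac{z_i+w}{(z_i-w)^2}.
\end{align*}
Put $T=F(L-U)F^{-1}$ and let $f\in\cM$. Since $f/F$ is symmetric in
the $z_i$, so is $Tf$, and $Tf$ has no pole along $z_i=z_j$. At
infinity, $f/F$ is $O(z_i^{n-1})$ in each $z_i$ and
$O(w^{\tilde n-N})$ in $w$. The only terms of $L-U$ that raise these
orders are $4az_i(n-1-z_i\pa_{z_i})$ and $-4aw(\tilde n-N-w\pa_w)$, and
they kill the top powers. So $Tf$ obeys the degree bounds of $\cM$. It
remains to show that $Tf$ has no pole along $z_1=w$ and satisfies
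\eqref{eq:qi}.

\emph{The mirror.} Put $\eta=\mathrm iy$, so that $w=\eta^2$. The last
sum in \eqref{eq:V} is $2(1-\tau)\sum_{i,\pm}(x_i\pm\eta)^{-2}$, and
the one before it is $2\tau(\tau-1)\sum_{i<j,\pm}(x_i\pm x_j)^{-2}$.
For the flat operator $\sum\pa_{x_i}^2-\tau\pa_\eta^2$, the normal
coordinate to $x_1=\eta$ is $\xi=(x_1-\eta)/\sqrt{1-\tau}$, and
$\pa_\xi$ is a multiple of $D=\pa_{x_1}+\tau\pa_\eta$. The function
$V-2/\xi^2$ is holomorphic at a generic point of $x_1=\eta$. Its
derivative under $D$ vanishes on $x_1=\eta$, because the terms cancel
in three groups.
\begin{itemize}
\item The terms $W(x_1^2)$ and $-W(\eta^2)/\tau$ give opposite
contributions.
\item The terms $-1/(4x_1^2)$, $\tau/(4\eta^2)$ and
$2(1-\tau)(x_1+\eta)^{-2}$ give $(2\eta^3)^{-1}$ times $1$, $-\tau^2$
and $-(1-\tau^2)$.
\item For $j\geq2$, the terms $2\tau(\tau-1)(x_1\pm x_j)^{-2}$ and
$2(1-\tau)(\eta\pm x_j)^{-2}$ give opposite contributions.
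\end{itemize}
So $x_1=\eta$ is a mirror of multiplicity one for $-\cH$. By Lemma
\ref{lem:Q}, $\xi\cH\xi^{-1}$ preserves the holomorphic functions $u$
with $Du=0$ on $\xi=0$.

Take $u=\xi\mu f/F$. At a generic point of $\xi=0$ the factor
$\xi\mu/F$ is holomorphic and non-zero. On $\xi=0$ we have
$D=2\eta(\pa_{z_1}+\tau\pa_w)$ and
\[
 D\log\frac{\xi\mu}{F}
 =\frac{h(w)+\frac12}{\eta}+\frac{h(w)+\frac\tau2}{\eta}
 -\frac{1+\tau}{2\eta}
 +\sum_{j\geq2}\Bigl(\frac{2\tau\eta}{w-z_j}+\frac{2\tau\eta}{z_j-w}\Bigr)
 =\frac{2h(w)}{\eta}.
\]
So the condition $Du=0$ is exactly \eqref{eq:qi}. This proves that
$T\cM\subset\cM$. The operator $T$ is exceptional because it has a
mirror.

\emph{Dimension.} Before \eqref{eq:qi} is imposed, the dimension is
$(\tilde n+1)\binom{n+N}{N}$. The left side of \eqref{eq:qi} is
symmetric and of degree at most $n$ in each of $z_2,\dots,z_N$, and has
degree at most $n+\tilde n+2$ in $w$. It therefore imposes at most
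$(n+\tilde n+3)\binom{n+N-1}{N-1}$ linear conditions. The difference is
the stated bound.

\emph{Symmetry.} Let $\psi=\mu f/F$, and let $\rho$ be the distance to
the boundary of the chamber. We have $|F|\geq\prod x_i^2$ and
$|\nabla\log F|=O(\sum1/x_i)$. Since $\alpha>2$ and $\tau>\frac12$, the
functions $\psi$, $\psi/\rho$ and $\nabla\psi$ are square integrable,
and they decay rapidly at infinity. Green's formula with a cutoff near
the boundary then shows that $\cH$ is symmetric on the finite
dimensional space $\mu F^{-1}\cM$. Hence it is diagonalizable there,
with real eigenvalues.
\end{proof}

\section{Summary and Outlook}\label{sec:summary}

In two or more variables a pole of $T$ fills a hypersurface, so
exceptional subspaces have large codimension. We found the least
possible value for operators of every order. For second order
operators we classified the exceptional subspaces that attain it when
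$\nu_{n-1}<\beta_n$, together with their operators, and we reduced all
codimensions below $\beta_n$ to the equations \eqref{eq:mirror}. The
local part of this analysis also gave a many-body model with an
exceptional algebraic sector.

Two problems remain.
\begin{enumerate}
\item Theorem \ref{thm:main} characterizes the operators by equations
and does not list their solutions. For flat metrics these equations
include the locus equations \cite{CFV,BC}. Nor have we listed the
elements of $\cD_2(\cE_n)$ that can be brought to Schr\"odinger form.
\item When $\beta_n\leq\nu_{n-1}$, which requires $n<3d$, we know the
least codimension but not all the exceptional subspaces that attain it.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BC} Yu. Berest and O. Chalykh, \emph{Deformed
Calogero--Moser operators and ideals of rational Cherednik algebras},
arXiv:2002.08691.

\bibitem{BV} Yu. Berest and A. P. Veselov, \emph{On the structure of
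singularities of integrable Schr\"odinger operators}, Lett. Math.
Phys. \textbf{52} (2000), 103--111.

\bibitem{CFV} O. A. Chalykh, M. V. Feigin and A. P. Veselov,
\emph{Multidimensional Baker--Akhiezer functions and Huygens'
principle}, Comm. Math. Phys. \textbf{206} (1999), 533--566.

\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum,
\emph{Differential equations in the spectral parameter}, Comm. Math.
Phys. \textbf{103} (1986), 177--240.

\bibitem{FK} F. Finkel and N. Kamran, \emph{The Lie algebraic
structure of differential operators admitting invariant spaces of
polynomials}, arXiv:q-alg/9612027.

\bibitem{GGM} M. A. Garc\'ia-Ferrero, D. G\'omez-Ullate and R. Milson,
\emph{A Bochner type characterization theorem for exceptional
orthogonal polynomials}, J. Math. Anal. Appl. \textbf{472} (2019),
584--626.

\bibitem{GKM07} D. G\'omez-Ullate, N. Kamran and R. Milson,
\emph{Quasi-exact solvability in a general polynomial setting},
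arXiv:nlin/0610065.

\bibitem{GKMs} D. G\'omez-Ullate, N. Kamran and R. Milson,
\emph{Structure theorems for linear and non-linear differential
operators admitting invariant polynomial subspaces},
arXiv:nlin/0604070.

\bibitem{GKM10} D. G\'omez-Ullate, N. Kamran and R. Milson, \emph{An
extension of Bochner's problem: exceptional invariant subspaces},
arXiv:0805.3376.

\bibitem{LT} E. Langmann and K. Takemura, \emph{Source identity and
kernel functions for Inozemtsev-type systems}, arXiv:1202.3544.

\bibitem{LMPZ} S. Li, I. Marquette, S. Post and Y.-Z. Zhang, \emph{A
novel monomial-space method for quasi-exact solvability},
arXiv:2612.04787.

\bibitem{PT} G. Post and A. Turbiner, \emph{Classification of linear
differential operators with an invariant subspace of monomials},
arXiv:funct-an/9307001.

\bibitem{ST} R. Sasaki and K. Takasaki, \emph{Quantum Inozemtsev
model, quasi-exact solvability and $\mathcal N$-fold supersymmetry},
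arXiv:hep-th/0109008.

\bibitem{Ta} T. Tanaka, \emph{A new construction of quasi-solvable
quantum many-body systems of deformed Calogero--Sutherland type},
arXiv:hep-th/0502019.

\bibitem{Tu} A. V. Turbiner, \emph{Quasi-exactly-solvable problems and
$sl(2)$ algebra}, Comm. Math. Phys. \textbf{118} (1988), 467--474.

\end{thebibliography}

\end{document}
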